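\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathtt{A}}
\newcommand{\B}{\mathtt{B}}
\newcommand{\C}{\mathtt{C}}
\newcommand{\zero}{0^{\Z^2}}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\title{Infinite predecessors in the Game of Life}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in the Game of Life there is a finite-support configuration that has preimages, none of which has finite support or is even asymptotically periodic. This answers a question of Salo and T\"orm\"a. The lack of a finite-support preimage is in fact typical: among the configurations that are supported in an $n \times n$ square and have a preimage, the proportion with a finite-support preimage is $2^{-\Theta(n)}$.
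\end{abstract}

\section{Introduction}

Conway's Game of Life \cite{Ga70} is the cellular automaton $g$ on the square grid in which a cell is born when three of its eight neighbors are alive, and survives when two or three are. Most work on it concerns configurations of \emph{finite support}, those with finitely many live cells. Such a configuration may have no predecessor, and is then called a \emph{Garden of Eden}. We ask whether every other finite-support configuration has a predecessor of finite support. Our main result gives a negative answer.

\begin{theorem}
\label{thm:main}
There is a finite-support configuration $y$ that is not a Garden of Eden for the Game of Life, such that no preimage of $y$ is asymptotic to a preimage of $\zero$. In particular, no preimage of $y$ has finite support, has co-finite support, or is asymptotic to a configuration with a nonzero period.
\end{theorem}

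Here two configurations are \emph{asymptotic} if they differ in finitely many cells. Thus $y$ has a predecessor, but cannot be produced by a finite change to any background that dies in one step. This settles all three parts of \cite[Question~1]{ST19}.

The configuration $y$ is engineered, but almost all large configurations outside the Gardens of Eden lack a finite-support predecessor.

\begin{theorem}
\label{thm:typical}
Let $Y_n$ be the set of configurations that are supported in a fixed $n \times n$ square and have a preimage under the Game of Life. Let $F_n \subset Y_n$ consist of those that have a finite-support preimage. There is $\varepsilon > 0$ such that for all large $n$,
\[ 2^{-8n} \leq |F_n| / |Y_n| \leq 2^{-\varepsilon n}. \]
\end{theorem}

We also settle a related problem left open in \cite[Section~5]{ST19}.

\begin{theorem}
\label{thm:notdense}
The asymptotically doubly periodic configurations are not dense in $g^{-1}(\zero)$.
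\end{theorem}

All three proofs are based on \emph{bands}, which are vertically $3$-periodic patterns with empty image. For suitable bands, two consecutive rows determine all the rows above them, for as long as the image stays empty. Such bands were found by Salo and T\"orm\"a \cite[Proposition~1]{ST19}, who pointed out that their question would be answered by a configuration that forces one into all of its preimages. The main step of this paper is to force them. We show that for \emph{every} band, some finite pattern has two rows of that band in each of its preimages. Theorem~\ref{thm:main} follows by forcing two perpendicular bands. For Theorem~\ref{thm:typical} we show that the forcing pattern can be planted independently at linearly many places along a side of the square, and count as in Kesten's pattern theorem \cite{Ke63}.

We quote two published results, both established by computer. Theorems~\ref{thm:main} and~\ref{thm:typical} use the charger gadget of \cite{ST25} (Lemma~\ref{lem:charger}), and Theorem~\ref{thm:typical} also uses the stability of traces from \cite{ST19} (Lemma~\ref{lem:trace}). All other steps can be checked by hand.

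The question comes from the proof in \cite{ST19} that finite-support Gardens of Eden are decidable. That paper shows that a finite-support configuration with a preimage has a semilinear one, and Theorem~\ref{thm:main} shows that ``semilinear'' cannot be improved to ``asymptotically periodic''. Later, Salo and T\"orm\"a found finite patterns that occur in all of their own preimages \cite{ST22}, and proved that deciding the existence of a preimage of a finite-support configuration is NP-complete \cite{ST25}. The gadgets in the latter proof are designed to have preimages with an empty boundary. Obtaining a contradiction from two forced perpendicular stripes is an idea of \cite[Proposition~2]{ST19}. Gan, Li and Zhu \cite{GLZ26} recently used stripes that grow along a backward orbit to prove that the shift action on the limit set of $g$ is not transitive. See \cite{JG22} for general background on the Game of Life.

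\section{Definitions}

Intervals are discrete. A \emph{configuration} is an element of $\{0,1\}^{\Z^2}$, and a \emph{pattern} is a function from a subset of $\Z^2$ to $\{0,1\}$. Cells with value $1$ are \emph{live} and form the \emph{support}; the others are \emph{dead}. The cell $(i,j)$ lies in column $i$ and row $j$, and $j$ increases upward. A configuration \emph{contains} a pattern if it agrees with the pattern on its domain. A \emph{preimage} of a pattern $P$ is a configuration $x$ such that $g(x)$ contains $P$, and a finite pattern with no preimage is an \emph{orphan}.

A \emph{row} is an element of $\{0,1\}^\Z$, and $x_j$ denotes row $j$ of a configuration $x$. For a row $a$, write $\bar a(i) = a(i-1) + a(i) + a(i+1)$. For rows $p, c, a$, listed from the bottom up, put $S = \bar p + \bar c + \bar a$ and define the row $G(p,c,a)$ by
\[ G(p,c,a)(i) = 1 \iff S(i) = 3, \text{ or } S(i) = 4 \text{ and } c(i) = 1. \]
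The Game of Life is given by $g(x)_j = G(x_{j-1}, x_j, x_{j+1})$. We call $S(i)$ the \emph{neighborhood sum} of the cell; it includes the cell itself. The map $g$ commutes with all symmetries of the grid.

We use two special rows of period $3$. The row $\rho$ is live exactly at the positions $i \equiv 0 \pmod 3$, and the row $\eta$ is dead exactly at the positions $i \equiv 1 \pmod 3$. Thus $\bar\rho = 1$ and $\bar\eta = 2$ everywhere.

\section{Bands}

\subsection{Locked bands}

We name three vertical pairs of cells, drawn with the upper cell on top:
\[ \A = \col{1}{1}, \qquad \B = \col{1}{0}, \qquad \C = \col{0}{1}. \]
\emph{Words} are over the alphabet $\{\A,\B,\C\}$. Let $\varphi$ be the permutation $\A \mapsto \C \mapsto \B \mapsto \A$, applied to words letter by letter. The lower cell of $\varphi(X)$ equals the upper cell of $X$.

\begin{definition}
Let $w = w_0 \cdots w_{m-1}$ be a word. Its \emph{stripe} is the pattern on $[-1,2m-1] \times \{0,1\}$ that has $w_j$ in column $2j$ and is dead in the odd columns. Its \emph{band} is the pattern on $[-1,2m-1] \times \Z$ whose rows $k$ and $k+1$ form the stripe of $\varphi^k(w)$, for all $k \in \Z$. The restrictions of the band to the rows $k \geq 0$ and $k \leq 1$ are the \emph{upward} and \emph{downward rays} of $w$. The stripe of a bi-infinite word is defined in the same way, and is regarded as a pair of rows $(p,c)$, with $p$ the lower one.
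\end{definition}

In a band, each even column repeats $110$ and each odd column is empty. If the band is surrounded by dead cells, the neighborhood sum is $2$ in its even columns, $4$ in the empty columns between them, and at most $2$ elsewhere. Its image is then empty.

The next lemma is a version, for arbitrary words, of the argument in \cite[Proposition~1]{ST19}.

\begin{lemma}
\label{lem:lock}
Let $w$ be a word of length $m$ in which $\A\B\A$ occurs. If $x$ contains the stripe of $w$ and $g(x)$ vanishes on $[0,2m-2] \times \{1\}$, then rows $1$ and $2$ of $x$ form the stripe of $\varphi(w)$.
\end{lemma}

\begin{proof}
Write $u_j = x_2(2j)$ and $e_j = x_2(2j+1)$, and put
\[ \tau_j = e_{j-1} + u_j + e_j, \qquad \theta_j = u_j + e_j + u_{j+1}. \]
We must show that all $e_j$ are $0$, and that $u_j = 0$ exactly when $w_j = \A$. The image is dead at $(2j,1)$, so
\[ \tau_j \in \{0,3\} \text{ if } w_j = \A, \qquad \tau_j \leq 1 \text{ if } w_j = \B, \qquad \tau_j \neq 2 \text{ if } w_j = \C. \]
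It is dead at $(2j+1,1)$, so $\theta_j \geq 1$ if exactly one of $w_j, w_{j+1}$ is $\A$, and $\theta_j \neq 1$ if neither is.

Let $w_{j-1} w_j w_{j+1} = \A\B\A$. If $\tau_{j-1} = 3$, then $e_{j-1} = 1$, so $u_j = e_j = 0$. This gives $\tau_{j+1} = 0$ and $\theta_j = 0$, a contradiction. Hence $\tau_{j-1} = 0$, and symmetrically $\tau_{j+1} = 0$. Now $\theta_j \geq 1$ gives $u_j = 1$.

Suppose next that $u_k$ has the claimed value and $e_k = 0$, where $k < m-1$. If $w_{k+1} = \A$, then $\tau_{k+1} \neq 3$, so $u_{k+1} = e_{k+1} = 0$. Otherwise $u_{k+1} = 1$: if $w_k = \A$ this follows from $\theta_k = u_{k+1} \geq 1$, and if $w_k \neq \A$ it follows from $\theta_k = 1 + u_{k+1} \neq 1$. Then $\tau_{k+1} \neq 2$ gives $e_{k+1} = 0$. The claim thus spreads from position $j$ to the right, and by symmetry to the left.
\end{proof}

\begin{definition}
A word is \emph{locked upward} if $\A\B\A$, $\C\A\C$ and $\B\C\B$ occur in it, and \emph{locked downward} if $\A\C\A$, $\B\A\B$ and $\C\B\C$ occur in it.
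\end{definition}

\begin{lemma}
\label{lem:ray}
Let $x$ contain the stripe of a word $w$ of length $m$. If $w$ is locked upward and $g(x)$ vanishes on $[0,2m-2] \times [1,\infty)$, then $x$ contains the upward ray of $w$. If $w$ is locked downward and $g(x)$ vanishes on $[0,2m-2] \times (-\infty,0]$, then $x$ contains the downward ray of $w$.
\end{lemma}

\begin{proof}
The map $\varphi$ permutes $\A\B\A$, $\C\A\C$, $\B\C\B$ cyclically. In the first case $\A\B\A$ therefore occurs in every $\varphi^k(w)$, and we iterate Lemma~\ref{lem:lock}. The second case follows by reflecting rows $0$ and $1$ onto each other, which maps bands to bands and exchanges $\B$ with $\C$.
\end{proof}

\begin{lemma}
\label{lem:cross}
No configuration contains both a translate of a band and a translate of a band rotated by $90$ degrees.
\end{lemma}

\begin{proof}
The rotated band has a row that repeats $110$, so any three consecutive cells of this row include two live ones. The first three columns of the other band meet this row in at most one live cell.
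\end{proof}

The proof uses only these three cells, so it also applies to rays that cross.

\subsection{Forcible stripes}

We now put stripes into preimages. The image pattern that does this must leave room above the stripe for a ray.

\begin{definition}
A pair of rows $(p,c)$ is \emph{forcible} if for every finite interval $I$ there are a configuration $x$ and a finite set $D \subset \Z^2$, disjoint from $I \times [1,\infty)$, such that every preimage $x'$ of $g(x)|_D$ satisfies $x'_0|_I = p|_I$ and $x'_1|_I = c|_I$. A triple of rows $(p,c,a)$ is \emph{rigid} if $G(p,c,a') = G(p,c,a)$ implies $a' = a$.
\end{definition}

The condition on $x'$ applies in particular to $x$ itself.

\begin{lemma}
\label{lem:step}
If $(p,c)$ is forcible and $(p,c,a)$ is rigid, then $(c,a)$ is forcible.
\end{lemma}

\begin{proof}
Fix $I$. By rigidity and compactness, there is a finite interval $J \supset I$ with the following property: if $p', c'$ agree with $p, c$ on $J + [-1,1]$, and $G(p',c',a')$ agrees with $G(p,c,a)$ on $J$, then $a'|_I = a|_I$.

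Take $x$ and $D$ for the pair $(p,c)$ and the interval $J + [-2,2]$. Overwrite row $2$ of $x$ with $a$ on $J + [-1,1]$. This does not change $g(x)|_D$, and afterwards $g(x)_1$ agrees with $G(p,c,a)$ on $J$. The set $D' = D \cup (J \times \{1\})$ is disjoint from $I \times [2,\infty)$, and every preimage of $g(x)|_{D'}$ has $c$ and $a$ in rows $1$ and $2$ over $I$. Translate down by one row.
\end{proof}

To start, we need some control over a preimage. This is provided by the \emph{charger} of \cite{ST25}. A \emph{wire} is a line of live cells of thickness two, and a preimage of it is \emph{charged} if it carries the signal $1111, 0000, 0000, \ldots$ across the wire. A signal propagates along any straight continuation of the wire \cite[Section~3]{ST25}. The charger is a rectangular pattern with a wire on its border that is charged in every preimage, and it has preimages in which the signal can be continued out of the rectangle \cite[Section~4.1]{ST25}. After a rotation, this reads as follows.

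\begin{lemma}[Salo and T\"orm\"a \cite{ST25}]
\label{lem:charger}
There is a finite rectangular pattern $Q$ with the following property. Let $q$ be its rightmost column, and let $Q^+$ be the pattern obtained by adding live cells on $[q+1,\infty) \times \{-2,-1\}$. Then $Q^+$ has a preimage, and in each preimage of $Q^+$ the rows $-3,-2,-1,0$ all agree on $[q+1,\infty)$ with one and the same translate of $\rho$.
\end{lemma}

The translate may depend on the preimage. We use the wire from the side: the signal supplies two arbitrarily long rows, and we build on top of them. The first new row also removes the ambiguity in the translate.

\begin{lemma}
\label{lem:base}
The pair $(\rho,\eta)$ is forcible.
\end{lemma}

\begin{proof}
Let $a$ be the row that is live exactly where $|i| \geq 2$ and $|i| \not\equiv 1 \pmod 3$. It agrees with $\eta$ on $[2,\infty)$. The row $b = G(\rho,\rho,a)$ is live exactly at $\pm 1$ and at the nonzero multiples of $3$:
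\[
\begin{array}{c|cccccccccccccc}
i & -4&-3&-2&-1&0&1&2&3&4&5&6&7&8&9 \\ \hline
a & 0&1&1&0&0&0&1&1&0&1&1&0&1&1 \\
b & 0&1&0&1&0&1&0&1&0&0&1&0&0&1
\end{array}
\]
Suppose that $\rho'$ is a translate of $\rho$, and $G(\rho',\rho',a')$ agrees with $b$ on $[-4,\infty)$. We claim that $\rho' = \rho$ and that $a' = \eta$ on $[2,\infty)$.

For $i \geq -4$, we have $b(i) = 1$ if and only if either $\bar a'(i) = 1$, or $\bar a'(i) = 2$ and $\rho'(i) = 1$. This gives two deduction rules in that range.
\begin{enumerate}
\item[(i)] If $\rho'(n) = 1$ and $b$ reads $01$ on $[n,n+1]$, then $a'$ reads $0001$ on $[n-1,n+2]$. Indeed, $\bar a'(n) \in \{0,3\}$ and $\bar a'(n+1) = 1$, which excludes $\bar a'(n) = 3$.
\item[(ii)] If $\rho'(k+1) = 1$, the row $a'$ reads $01$ on $[k-1,k]$, and $b$ reads $010$ on $[k,k+2]$, then $a'$ reads $101$ on $[k+1,k+3]$. This follows from $\bar a'(k) \neq 1$, $\bar a'(k+1) \leq 2$ and $\bar a'(k+2) \neq 1$, in this order.
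\end{enumerate}
If $\rho' \neq \rho$, then $\rho'(n) = \rho'(n+6) = 1$ for $n = -4$ or $n = -2$, and $b$ reads $0101010$ on $[n,n+6]$. Rule (i), followed by rule (ii) with $k = n+2$, gives $a'(n+5) = 1$. The mirror image of rule (i) at $n+6$ gives $a'(n+5) = 0$. Hence $\rho' = \rho$. Rule (i) with $n = 0$ and rule (ii) with $k = 2,5,8,\ldots$ now prove the claim.

Take a preimage $x$ of $Q^+$. Translate both horizontally so that $q \leq -10$ and the signal in $x$ is $\rho$ itself. Overwrite row $1$ of $x$ with $a$ on $[-5,\infty)$. Then $g(x)$ still contains $Q^+$, and $g(x)_0$ agrees with $b$ on $[-4,\infty)$. Let $E$ be the union of $[-4,\infty) \times \{0\}$ and the domain of $Q^+$. By Lemma~\ref{lem:charger} and the claim, every preimage of $g(x)|_E$ has $\rho$ and $\eta$ in rows $0$ and $1$ over $[2,\infty)$.

For a finite interval $I \subset [2,\infty)$, compactness gives a finite $D \subset E$ that already forces these rows over $I$, and $D$ is disjoint from $I \times [1,\infty)$. All other intervals are handled by translating by multiples of $3$.
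\end{proof}

Let $w^*$ be the bi-infinite word that repeats $\A\B\C\B\A\B\C\A\C\B\A\B$. All of $\A\B\A$, $\C\A\C$ and $\B\C\B$ occur in it. Moreover, adjacent letters of $w^*$ are different, every $\B$ has an $\A$ next to it, and every $\C$ has a $\B$ next to it.

\begin{lemma}
\label{lem:first}
The stripe $(p,c)$ of $w^*$ is forcible.
\end{lemma}

\begin{proof}
Write $0$ for the empty row. By Lemmas~\ref{lem:step} and~\ref{lem:base}, it suffices to show that $(\rho,\eta,0)$, $(\eta,0,p)$ and $(0,p,c)$ are rigid. In each case, let $a'$ be an alternative top row with the same image.

For $(\rho,\eta,0)$, the image is all live and $\bar\rho + \bar\eta = 3$. Thus $\bar a'(i) = 0$ at every dead position $i$ of $\eta$, and so $a' = 0$.

For $(\eta,0,p)$, equality of the images says that $\bar a'(i) = 1$ if and only if $\bar p(i) = 1$. The row $p$ has no two adjacent live cells, and it reads $10101$ at an occurrence of $\C\A\C$. If this occurrence is centered at $n$, then
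\[ \bar a'(n-2) = \bar a'(n) = \bar a'(n+2) = 1, \qquad \bar a'(n \pm 1) \neq 1. \]
If $a'(n+1) = 1$, then $a'(n) = 0$, so $a'(n+2) = 1$ and $\bar a'(n+2) \geq 2$, which is false. The same holds on the left, so $a' = p$ on $[n-1,n+1]$. Whenever $a'$ and $p$ agree at $i-1$ and $i$, these two values sum to at most $1$. Exactly one value of $a'(i+1)$ then gives $\bar a'(i) = 1$, so $a'(i+1) = p(i+1)$. By induction in both directions, $a' = p$.

For $(0,p,c)$, define $u_j, e_j, \tau_j, \theta_j$ from the row $a'$ as in the proof of Lemma~\ref{lem:lock}. The image is live exactly in the odd columns that are next to an $\A$. The even columns give $\tau_j \leq 1$ whenever $w^*_j \in \{\A,\C\}$. The odd columns give
\[
\theta_j = 2, \qquad \theta_j = 1, \qquad \theta_j \neq 2
\]
when $\{w^*_j, w^*_{j+1}\}$ is $\{\A,\B\}$, $\{\A,\C\}$, $\{\B,\C\}$, respectively. Consider two adjacent letters, and let $e$ be the value of $a'$ between them. For a pair $\{\A,\B\}$ we have $u_\A + e \leq 1$ and $\theta = 2$, so $u_\B = 1$ and $u_\A + e = 1$. Hence $u_j = 1$ at every $\B$. For a pair $\{\B,\C\}$ we then have $u_\C + e \neq 1$ and $u_\C + e \leq 1$, so $u_\C = e = 0$. Hence $u_j = 0$ at every $\C$. For a pair $\{\A,\C\}$ we then have $u_\A + e = 1$.

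At each $\A$ we now know that $e_{j-1} + u_j = u_j + e_j = 1$ and $\tau_j \leq 1$. So $u_j = 1$ and $e_{j-1} = e_j = 0$. All values of $a'$ have been determined, and $a' = c$.
\end{proof}

\begin{example}
On the left is one horizontal period of the rows constructed so far, with one more row of the band of $w^*$ on top. On the right is their image, whose bottom row is part of the wire.
\[
\begin{array}{rcc}
 & \mathtt{001010100010100010100010} & \mathtt{000000000000000000000000} \\
c & \mathtt{101000101010001000101010} & \mathtt{000000000000000000000000} \\
p & \mathtt{100010001000101010001000} & \mathtt{010000010100010100010101} \\
0 & \mathtt{000000000000000000000000} & \mathtt{110111011101101011011101} \\
\eta & \mathtt{101101101101101101101101} & \mathtt{111111111111111111111111} \\
\rho & \mathtt{100100100100100100100100} & \mathtt{100100100100100100100100} \\
\rho & \mathtt{100100100100100100100100} & \mathtt{111111111111111111111111}
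\end{array}
\]
Once the three lowest rows on the left are known, the image determines all the rows above them, although the image is empty from row $c$ on.
\end{example}

The word $w^*$ suffices to rule out finite-support preimages. For the full strength of Theorem~\ref{thm:main} we need a word that is also locked downward. We obtain it by editing $w^*$ one letter at a time.

\begin{lemma}
\label{lem:all}
The stripe of every bi-infinite word that differs from $w^*$ in finitely many positions is forcible.
\end{lemma}

\begin{proof}
Let $w$ differ from some $\varphi^k(w^*)$ in finitely many positions, and suppose that its stripe $(p,c)$ is forcible. Then $\A\B\A$ occurs in $w$ arbitrarily far in both directions. Let $(c,a)$ be the stripe of $\varphi(w)$. By Lemma~\ref{lem:lock}, $a$ is the only row with $G(p,c,a) = 0$. So the stripe of $\varphi(w)$ is forcible, by Lemma~\ref{lem:step}.

Suppose that $w_j \in \{\A,\B\}$, and let $w'$ be obtained by exchanging $\A$ and $\B$ at position $j$. The stripe of $\varphi(w')$ is $(c,a')$, where $a'$ is $a$ with the cell $2j$ flipped. The row $G(p,c,a')$ is nonempty, and it vanishes outside $[2j-1,2j+1]$. Let $a''$ be any row with $G(p,c,a'') = G(p,c,a')$. Applying Lemma~\ref{lem:lock} to the words $w_{-n} \cdots w_{j-1}$ and $w_{j+1} \cdots w_n$ for large $n$ shows that $a''$ agrees with $a$ outside the cell $2j$. Since the image is nonempty, $a'' = a'$. Thus $(p,c,a')$ is rigid, and the stripe of $\varphi(w')$ is forcible.

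Now take three steps, and make such an exchange at position $j$ in just one of them. Since $\varphi^3$ is the identity, the net effect is to apply to $w_j$ alone one of the three conjugates of the transposition $(\A\ \B)$ under powers of $\varphi$. These are all the transpositions of the alphabet. So any one letter can be changed to any other, and the lemma follows from Lemma~\ref{lem:first} by induction.
\end{proof}

\section{Application to preimages}

The following proposition collects what we need from the previous section.

\begin{proposition}
\label{prop:emitter}
Let $w$ be a word of length $m$ that is locked upward. There are a configuration $x^w$ and a finite set $D \subset \Z \times (-\infty,0]$ such that:
\begin{enumerate}
\item[(a)] in the rows $j \geq 0$, the configuration $x^w$ is the upward ray of $w$ surrounded by dead cells, and it has finitely many other live cells;
\item[(b)] the support of $g(x^w)$ is finite and contained in $\Z \times (-\infty,0]$;
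\item[(c)] if $g(x)$ contains $g(x^w)|_D$ and vanishes on $[0,2m-2] \times [1,\infty)$, then $x$ contains the upward ray of $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I = [-1,2m-1]$. Write $w$ over the positions $[0,m-1]$ of $w^*$. By Lemma~\ref{lem:all}, there are a configuration $z$ and a finite set $D_0$, disjoint from $(I + [-1,1]) \times [1,\infty)$, such that every preimage of $g(z)|_{D_0}$ contains the stripe of $w$. The set $E = D_0 + [-1,1]^2$ is disjoint from $I \times [2,\infty)$.

Define $x^w$ to be the upward ray of $w$ on $I \times [0,\infty)$, to agree with $z$ on $E$, and to be dead elsewhere. This is consistent, because $z$ contains the stripe of $w$. The image $g(x^w)$ agrees with $g(z)$ on $D_0$ and vanishes on $[0,2m-2] \times [1,\infty)$.

Choose a positive multiple $h$ of $3$ such that $E$ lies below row $h$, and let $D = D_0 \cup ([0,2m-2] \times [1,h])$. Translate $x^w$ and $D$ down by $h$ rows. Then (a) holds by construction, (b) follows from (a), and (c) follows from Lemma~\ref{lem:ray}.
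\end{proof}

Already $g(x^w)$ is a finite-support configuration all of whose preimages have infinite support.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The word $w = \A\B\A\B\C\B\C\A\C\A$ is locked both upward and downward. Let $x^1$ be $x^w$ translated by $(0,N)$. Let $x^2$ be $x^w$ rotated so that its ray points to the right, and translated by $(N,0)$.

The support of $x^1$ and the cells mentioned in Proposition~\ref{prop:emitter}(c) lie within a bounded distance of the half-line $\{0\} \times [N,\infty)$. Those of $x^2$ lie within a bounded distance of $[N,\infty) \times \{0\}$. For large $N$ the two do not interact, so
\[ y = g(x^1 + x^2) = g(x^1) + g(x^2) \]
has finite support, and every preimage $x$ of $y$ contains both rays.

Suppose that such an $x$ is asymptotic to $z \in g^{-1}(\zero)$. Then $z$ contains a translate of the stripe of $w$, far along the vertical ray. By both parts of Lemma~\ref{lem:ray}, it contains a whole vertical band. In the same way it contains a whole horizontal band. This contradicts Lemma~\ref{lem:cross}.

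Finally, suppose that $x$ is asymptotic to a configuration $z$ with a nonzero period. Then $g(z)$ has finite support and a nonzero period, so $g(z) = \zero$, which we have just excluded. This covers preimages of finite and co-finite support.
\end{proof}

For Theorem~\ref{thm:typical}, call a pattern on $\Z \times [0,5]$ a \emph{legal strip} if the local rule of $g$ gives $0$ at every cell of $\Z \times [1,4]$. The next lemma is the inclusion $S_{2,4}(F) \subset T_2(F)$, established in the proof of \cite[Theorem~4]{ST19}.

\begin{lemma}[Salo and T\"orm\"a \cite{ST19}]
\label{lem:trace}
The two bottom rows of any legal strip extend to a pattern on $\Z \times [0,\infty)$ whose image vanishes on $\Z \times [1,\infty)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Take the square to be $[1,n] \times [1-n,0]$.

For the lower bound, let $y \in Y_n$ and choose a preimage. Kill all of its cells outside $[2,n-1] \times [2-n,-1]$. The image of the result is in $F_n$, and it differs from $y$ only in the two outermost layers of the square. These have fewer than $8n$ cells, so $|Y_n| \leq 2^{8n} |F_n|$.

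For the upper bound, consider the finite directed graph whose vertices are the patterns of width $2$ and height $6$. It has an edge from $(u,v)$ to $(v,v')$ whenever the three columns $u, v, v'$ give $0$ at their four interior cells. Legal strips are the bi-infinite paths of this graph. Let $V$ be the strongly connected component of the empty vertex. That vertex has a loop, so there is $K \geq 2$ such that each vertex of $V$ is joined to it, in both directions, by paths of length exactly $K$.

Fix a word $w$ that is locked upward, take $x^w$ and $D$ from Proposition~\ref{prop:emitter}, and let $P = g(x^w)|_D$. Choose $M$ such that $[-M,M] \times [-M,\infty)$ contains both the support of $x^w$ and $D + [-1,1]^2$. Put $L = M + K + 2$ and
\[ R_s = [s-L,s+L] \times [-L,0]. \]
For $n > L$ there is a set $\Sigma$ of $\lfloor n/(2L+1) \rfloor$ integers $s$ such that the rectangles $R_s$ are disjoint and contained in the square.

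Let $y \in F_n$, with a finite-support preimage $x$. Rows $0$ to $5$ of $x$ form a legal strip that is empty far to the left and right, so \emph{all of its vertices lie in $V$}. Given $T \subset \Sigma$, we modify $x$ as follows.
\begin{enumerate}
\item For each $s \in T$, overwrite $[s-M-2,s+M+2] \times [-M,5]$ with $x^w$ translated by $(s,0)$. The two outermost columns on each side of this block are empty.
\item In rows $0$ to $5$, use paths of length $K$ to join these empty pairs of columns to the original vertices in columns $(s-L,s-L+1)$ and $(s+L-1,s+L)$. Rows $0$ to $5$ now form a legal strip again.
\item Using Lemma~\ref{lem:trace}, replace the rows $j \geq 2$ so that the image vanishes in all rows $j \geq 1$.
\end{enumerate}
Let $y^T$ be the image of the resulting configuration. In the rows $j \leq 1$ we have changed only cells of $[s-L+2,s+L-2] \times [-M,1]$ with $s \in T$. Therefore $y^T$ agrees with $y$ outside $\bigcup_{s \in T} R_s$, and $y^T \in Y_n$.

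For $s \in T$, the configuration $y^T$ contains the translate of $P$ by $(s,0)$. For $s \in \Sigma \setminus T$ it does not. Otherwise $y$, which agrees with $y^T$ on $R_s$, would contain that translate, and $x$ would contain an infinite ray by Proposition~\ref{prop:emitter}(c). Hence $y^T$ determines $T$. It also determines $y$ up to $\beta^{|T|}$ possibilities, where $\beta = 2^{(2L+1)(L+1)}$. It follows that
\[ |Y_n| \geq \sum_{T \subset \Sigma} \beta^{-|T|} |F_n| = (1 + 1/\beta)^{\lfloor n/(2L+1) \rfloor} |F_n|. \]
Since $L$ and $\beta$ do not depend on $n$, this proves the upper bound.
\end{proof}

Theorem~\ref{thm:notdense} does not need the charger. It rests on the fact that a band which is locked in only one direction can end in the other.

\begin{proof}[Proof of Theorem~\ref{thm:notdense}]
The word $v = \A\C\A\C\B\A\B\C\A\C\B\C\A$ is locked downward. Let $z$ consist of the downward ray of $v$, dead cells in row $2$ at the positions $[6,8] \cup [12,14] \cup [18,22]$, and live cells everywhere else. Columns $-2$ to $26$ of $z$ are shown below, followed by the neighborhood sums in rows $2$ and $1$.
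\[
\begin{array}{rl}
\text{row } 3 & \mathtt{11111111111111111111111111111} \\
\text{row } 2 & \mathtt{11111111000111000111000001111} \\
\text{row } 1 & \mathtt{10100010001010100010001000101} \\
\text{row } 0 & \mathtt{10101010100010001010100010101} \\[4pt]
\text{sums in row } 2 & \mathtt{88776776445777544676444446788} \\
\text{sums in row } 1 & \mathtt{77564655222555222555221225577}
\end{array}
\]
No sum is $3$, and $4$ occurs only at dead cells. In the rows $j \leq 0$, the sums are $2$ in the even columns of the ray, $4$ in the empty columns between them, and at least $5$ elsewhere. In all remaining cells they are at least $6$. Thus $g(z) = \zero$.

Take a translate of $z$ whose ray goes down from $(0,-N)$, and a rotated copy whose ray goes left from $(-N,0)$. For large $N$, no $3 \times 3$ square contains dead cells of both, so their cellwise minimum $z'$ lies in $g^{-1}(\zero)$. By Lemma~\ref{lem:ray}, every point of $g^{-1}(\zero)$ that is close enough to $z'$ contains both rays. A doubly periodic configuration asymptotic to such a point would contain both whole bands, contradicting Lemma~\ref{lem:cross}.
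\end{proof}

\section{Questions and additional observations}

By \cite[Theorem~3]{ST19}, a finite-support Garden of Eden has an orphan within distance $4$ of its bounding rectangle. Proposition~2 of that paper shows that other convex shapes fail if the preimage of the pattern is required to stay fixed. The next proposition shows that the convex hull of the support cannot replace the rectangle even without that requirement.

\begin{proposition}
There are two finite-support configurations, neither a Garden of Eden, such that for every $r$ some union of translates of them is a Garden of Eden with no orphan within distance $r$ of the convex hull of its support.
\end{proposition}

\begin{proof}
Let $w$ be locked upward. Let $x^1$ be $x^w$ translated by $(0,-N)$, and let $x^2$ be $x^w$ rotated to point right and translated by $(-N,0)$. For large $N$, a preimage of $y = g(x^1) + g(x^2)$ would contain both rays, by Proposition~\ref{prop:emitter}(c). These cross near the origin, so $y$ is a Garden of Eden.

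The image of the cellwise maximum of $x^1$ and $x^2$ agrees with $y$ outside a neighborhood of the origin that does not depend on $N$. Every orphan in $y$ must meet this neighborhood, and its distance from the convex hull of the support of $y$ tends to infinity with $N$.
\end{proof}

By Theorem~\ref{thm:main}, having a preimage and having a finite-support preimage are different properties. The algorithm of \cite{ST19} for the first one therefore does not decide the second, and \cite[Question~2]{ST19} remains open. It is equivalent to the following question, since candidate preimages can be enumerated.

\begin{question}
Is there a computable function $f$ such that every configuration in $F_n$ has a preimage supported within distance $f(n)$ of the $n \times n$ square?
\end{question}

We do not know whether $f$ can be taken to be constant. We also have no control over the earlier history of our examples, because we do not know whether the forced preimages have preimages of their own.

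\begin{question}
Is there a finite-support configuration that has $k$th predecessors for every $k$, but no finite-support preimage?
\end{question}

\end{document}
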